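\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Goodman-type lower bounds for graphs of logarithmic girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Im, Kim, and Yang proved a Goodman-type lower bound for odd cycles at edge densities $p\ge2/3$ and asked which graphs satisfy such a bound.
We answer this question, outside a narrow critical window, for all connected $n$-vertex graphs $H$ of girth at least $\Lambda\log n$ and all $p\ge p_0$, where $p_0>1/2$ is arbitrary and $\Lambda$ is a large constant.
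Give each cycle $C$ of $H$ the weight $((1-p)/p)^{|C|}$.
If the odd cycles carry a definite majority of the weight, then the Goodman-type bound holds, and only balanced complete multipartite graphons attain it.
In this case we also prove quantitative stability and find the minimum $H$-density asymptotically between the Tur\'an densities.
If the even cycles carry a definite majority, then the bound fails.
If they do so at all higher densities as well, then the constant graphon is the unique minimiser, whether or not $H$ is bipartite.
In particular, for a logarithmically long uniform subdivision of any connected graph, the parity of the girth decides between the two constructions.
We also show that the set of $k\ge3$ for which the $k$-partite Tur\'an graphon is optimal can be any finite or cofinite set.
\end{abstract}

\section{Introduction}\label{sec:intro}

How few copies of a fixed graph $H$ can a large graph of edge density $p$ contain?
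For many bipartite graphs, the answer is given by the random graph, as proposed by Sidorenko~\cite{Sid}; see~\cite{CKLL} for results on subdivisions.
For cliques, it is given by complete multipartite graphs.
This line of work began with Goodman's triangle bound~\cite{Goo} and was completed by Razborov~\cite{Raz}, Nikiforov~\cite{Nik}, and Reiher~\cite{Rei}.
For other nonbipartite graphs, it is usually not known which of the two constructions, if either, is optimal.

We work with \emph{graphons}, that is, symmetric measurable functions $W\colon[0,1]^2\to[0,1]$, and their homomorphism densities
\[
 t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}\dd x_v .
\]
The edge density of $W$ is $t(K_2,W)$.
Write $W_k$ for the balanced complete $k$-partite graphon, whose edge density is $1-1/k$.
If $H$ has $n$ vertices and chromatic polynomial $\chi_H$, then the polynomial
\[
 G_H(p)=(1-p)^n\,\chi_H\Bigl(\frac1{1-p}\Bigr)
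\]
takes the value $t(H,W_k)$ at $p=1-1/k$.
The \emph{Goodman-type bound} for $H$ at density $p$ is the assertion that $t(H,W)\ge G_H(p)$ for every graphon $W$ of edge density $p$.
At $p=1-1/k$, it says that $W_k$ is a minimiser.

Bennett, Dudek, Lidick\'y, and Pikhurko~\cite{BDLP} showed that $W_k$ is a minimiser for $C_5$.
Im, Kim, and Yang~\cite{IKY} proved the Goodman-type bound for all odd cycles when $p\ge2/3$, announced it for $p>1/2$, and posed the problem of classifying the graphs that satisfy it.
Kim~\cite{Kim} proved it for several families built from cliques and odd cycles, and classified the graphs on at most six vertices.
He also showed that the parity of the girth decides the question near $p=1$: if the girth is odd, then the bound holds for $p>1-1/(72n^{12})$, and if it is even, then the bound fails for all $p<1$ close to $1$.
For even girth, the local theorems of Lov\'asz~\cite{LovLocal} and of Fox and Wei~\cite{FW} show that the constant graphon is optimal in a neighbourhood of itself.
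These general results apply only in ranges that shrink as $H$ grows.

We give a criterion that works at any fixed density above $1/2$ for all graphs of logarithmic girth.
At such densities, the parity of the girth is no longer the deciding quantity.
Define
\[
 Z_H(t)=\sum_C(-t)^{|C|},\qquad Z_H^+(t)=\sum_Ct^{|C|},\qquad
 \beta_H(t)=\frac{Z_H(t)}{Z_H^+(t)},
\]
where $C$ runs over the cycles of $H$.
For $t>0$, the \emph{bias} $\beta_H(t)\in[-1,1]$ is the share of the even cycles minus the share of the odd cycles when $C$ has weight $t^{|C|}$.

\begin{theorem}[The Goodman-type bound]\label{thm:goodman}
For every $p_0>1/2$ and $\eps>0$, there is a constant $\Lambda$ with the following property.
Let $H$ be a connected graph on $n$ vertices with finite girth $g\ge\Lambda\log n$.
Let $p_0\le p<1$ and $\rho=(1-p)/p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta_H(\rho)\le-\eps$, then every graphon $W$ of edge density $p$ satisfies
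\[
 t(H,W)\ge G_H(p).
\]
Equality holds if and only if $W$ is equivalent to $W_k$ for some $k$.
\item If $\beta_H(\rho)\ge\eps$, then $p^{e(H)}<G_H(p)$, so the constant graphon violates the bound.
\end{enumerate}
\end{theorem}

Thus, unless the bias is close to zero, the constant graphon is the only obstruction to the Goodman-type bound.
The theorem also comes with a square-root stability estimate (Corollary~\ref{cor:stability}), of the kind requested for odd cycles in~\cite{IKY}.

\subsection{The other extremal construction and the intermediate densities}

The same function tells us when the random graph is optimal.

\begin{theorem}[The random bound]\label{thm:random}
In the setting of Theorem~\ref{thm:goodman}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta_H(t)\ge\eps$ for every $t\in(0,\rho]$, then every graphon $W$ of edge density $p$ satisfies $t(H,W)\ge p^{e(H)}$, with equality only if $W=p$ almost everywhere.
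\item If $\beta_H(t)\le-\eps$ for some $t\in(0,\rho]$, then some graphon $W$ of edge density $p$ has $t(H,W)<p^{e(H)}$.
\end{enumerate}
\end{theorem}

For nonbipartite $H$, the threshold $1/2$ in (i) cannot be lowered, since the minimum is zero at $p=1/2$.
When the bias is negative, we also locate the minimum between the Tur\'an densities.

\begin{theorem}[Intermediate densities]\label{thm:stair}
In the setting of Theorem~\ref{thm:goodman}, suppose that $\beta_H(\rho)\le-\eps$.
Write $1/(1-p)=k+z$ with $k$ an integer and $0\le z<1$.
Then
\[
 1+\bigl(k-1+z^{g/4}\bigr)Z_H(\rho)-\rho^{4g/3}
 \le\min_{t(K_2,W)=p}\frac{t(H,W)}{p^{e(H)}}
 \le1+(k-1)Z_H(\rho)+\rho^{4g/3}.
\]
\end{theorem}

Here $-Z_H(\rho)\ge\eps\rho^g$.
So, as long as $z$ stays away from $1$, the theorem determines the largest possible saving over the random graph up to a factor tending to $1$ with the girth.

We record two consequences.
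The first covers the case in which cycles of one parity are much shorter than those of the other.

\begin{corollary}\label{cor:parity}
For every $p_0>1/2$, there is a constant $\Lambda'$ such that the following holds.
Let $H$ be a connected $n$-vertex graph of finite girth $g\ge\Lambda'\log n$ in which every cycle $C$ with $|C|\not\equiv g\pmod2$ has length at least $g+\Lambda'\log n$.
If $g$ is odd, then $H$ satisfies the Goodman-type bound at every $p\in[p_0,1)$.
If $g$ is even, then the constant graphon is the unique minimiser at every $p\in[p_0,1)$.

In particular, this applies to the graph obtained from any connected graph $F$ with a cycle by replacing each edge with a path of length $L\ge\Lambda''\log|V(F)|$, where $\Lambda''$ depends only on $p_0$.
\end{corollary}

In general, the answer changes with the density.
Let $H$ consist of three internally disjoint paths of lengths $L,L,L+1$ with common ends.
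Then $\beta_H(t)=(1-2t)/(1+2t)$.
For fixed $p$ and large $L$, the constant graphon is the unique minimiser if $p>2/3$, whereas the Goodman-type bound holds if $1/2<p<2/3$.
Such changes can occur in any finite pattern.

\begin{corollary}\label{cor:sets}
Let $I$ be a finite or cofinite subset of $\{3,4,\ldots\}$.
There is a connected $3$-chromatic graph $H$ such that, for $k\ge3$, the graphon $W_k$ minimises the $H$-density at edge density $1-1/k$ if and only if $k\in I$.
\end{corollary}

By Kim's theorem, no other set $I$ can occur.

Our results have three limitations.
The girth hypothesis excludes short cycles, so Theorem~\ref{thm:goodman} contains the theorem of~\cite{IKY} only for long cycles.
The window $|\beta_H(\rho)|<\eps$ is left undecided.
Finally, Theorem~\ref{thm:stair} is asymptotic, and we do not settle the conjecture of~\cite{BDLP} on the exact minimum for $C_5$ between Tur\'an densities.

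\subsection{Proof strategy: four steps}

\paragraph{Step 1: Loop expansion.}
We divide $W$ by its degrees to obtain an exactly regular kernel.
Jensen's inequality turns the irregularity of $W$ into a gain, as in the logarithmic calculus of Li and Szegedy~\cite{LS}.
The density of $H$ in the regular kernel is a sum over the subgraphs of $H$ without leaves.
This is a form of the loop series of Chertkov and Chernyak~\cite{CC}.
Logarithmic girth makes the cycles the leading terms, provided the kernel has a spectral gap.

\paragraph{Step 2: Passing to an expander.}
We obtain the gap by passing to a densest subgraph, in the manner of Koml\'os and Szemer\'edi~\cite{KS}.
After this, a potential counterexample has exponentially small degree variance.

\paragraph{Step 3: The cycles.}
The cycles contribute $\sum_iZ_H(u_i)$, where the $u_i$ are, up to sign, the nontrivial eigenvalues of the random walk on $W$.
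We compare each $u_i$ with an average of the degree ratio taken against its eigenfunction.
Kim~\cite[Section~4.4]{Kim} uses a similar device to compare cycle densities.
A negative bias then yields the cycle part of $G_H(p)$, together with a surplus that measures the distance of $W$ from being complete multipartite.

\paragraph{Step 4: Rigidity.}
The remaining terms are exponentially small, but this is not enough for an inequality that is attained.
We prove that each of them differs from its counterpart in $G_H(p)$ by a small multiple of the gains from Steps 1--3.

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the notation and counts subgraphs without leaves.
Sections~\ref{sec:loop}--\ref{sec:rigid} carry out the four steps, and Section~\ref{sec:proofs} assembles the inequalities.
Section~\ref{sec:equality} treats equality, stability, and the corollaries.
Section~\ref{sec:conclusion} lists some questions.

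\section{Preliminaries}\label{sec:prelim}

\subsection{Graphons and conventions}

We use the cut norm $\norm\cdot_\square$ and the cut distance $\delta_\square$ as in~\cite{Lov}; graphons at distance zero are \emph{equivalent}.
Every graphon is a limit of graphons of finite graphs, and homomorphism densities are continuous in $\delta_\square$.
We identify a finite graph with its $\{0,1\}$-valued graphon, and a kernel with its integral operator.
An unadorned $\norm\cdot$ is the operator norm.

For a graphon $W$, write $U=1-W$, $d(x)=\int W(x,y)\dd y$, and $p_W=\int d$.
Put
\[
 V(W)=\int(d-p_W)^2,\qquad
 D(W)=\iiint U(x,y)U(y,z)W(x,z),\qquad
 \xi(W)=V(W)+D(W).
\]
These are polynomials in densities of graphs on at most three vertices.

From now on, $H,n,g,p,\rho$ are as in Theorem~\ref{thm:goodman}, and $\eps\le1$.
We write $q=1-p$, $Z=Z_H$, and $Z^+=Z_H^+$.
The positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $p_0$ and $\eps$.
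The symbol $o(1)$ denotes a quantity that tends to zero as $\Lambda\to\infty$, uniformly in everything except $p_0$ and $\eps$.
We write $a\lesssim b$ for $a\le(n/\rho)^Cb$.
Since $n\ge g\ge\Lambda$ and $\rho$ is bounded away from $1$,
\begin{equation}\label{eq:poly}
 (n/\rho)^C=\rho^{-o(g)}.
\end{equation}

\subsection{Cores}

A \emph{core} is a set $A\subseteq E(H)$ such that no vertex lies in exactly one edge of $A$.
A \emph{marked core} is a pair $(A,v)$ in which $v$ is a vertex covered by $A$, and no vertex other than $v$ lies in exactly one edge of $A$.
Thus a marked core is a nonempty core, possibly with one pendant path added, and it has at least $g$ edges.
We view $A$ as a graph without isolated vertices, and write $r(A)$ for the dimension of its cycle space.

\begin{lemma}\label{lem:cores}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are at most $n^{16m/g}$ cores with at most $m$ edges, and at most $n^{O(m/g)}$ marked cores with $m$ edges.
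\item A core or marked core with $m$ edges has $r(A)\le16m(\log_2n)/g=o(m)$.
\item A nonempty core that is not a cycle has at least $3g/2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a core, and order its edges cyclically at each vertex.
Consider the walks that leave each vertex along the edge following the one by which they entered.
They partition the $2|A|$ directed edges into closed nonbacktracking walks, each of length at least $g$.
Cut these walks into segments of length at most $\lfloor(g-1)/2\rfloor$, which is at least $g/3$.
A walk of length $\ell\ge g$ needs at most $4\ell/g$ segments, so at most $8|A|/g$ are used.
By the definition of girth, a segment is determined by its two ends.
Padding with segments of length zero gives the first bound in (i).
Cutting the pendant path in the same way gives the second.

The $2^{r(A)}$ elements of the cycle space are cores with at most $m$ edges, so (i) implies (ii).
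A core as in (iii) contains distinct cycles $C_1,C_2$, and
$2|C_1\cup C_2|=|C_1|+|C_2|+|C_1\triangle C_2|\ge3g$.
\end{proof}

\section{The loop expansion}\label{sec:loop}

Let $\theta<1$ be a constant depending only on $p_0$; it will be fixed in Section~\ref{sec:expander}.
In this section, $W$ is a graphon with $p_W\ge1/2$ and $d\ge1/4$.
Define
\[
 \pi=\frac d{p_W},\qquad
 \Delta(x,y)=\frac{p_WW(x,y)}{d(x)d(y)}-1,\qquad
 S(x,y)=\sqrt{\pi(x)}\,\Delta(x,y)\sqrt{\pi(y)} .
\]
Then $\pi$ is a probability density with values in $[1/4,2]$, and
\begin{equation}\label{eq:S}
 \int\Delta(x,y)\pi(y)\dd y=0,\qquad
 S(x,y)=\frac{W(x,y)}{\sqrt{d(x)d(y)}}-\frac{\sqrt{d(x)d(y)}}{p_W},\qquad |S|\le4.
\end{equation}
Let $u_1,u_2,\ldots$ be the nonzero eigenvalues of $-S$.

Let $(x_v)_{v\in V(H)}$ be independent with density $\pi$.
For a core $A$ and a marked core $(A,v)$, respectively, set
\[
 w(A)=\mathbb E\prod_{ab\in A}\Delta(x_a,x_b),\qquad
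 F_{A,v}(x)=\mathbb E\Bigl[\prod_{ab\in A}\Delta(x_a,x_b)\Bigm|x_v=x\Bigr].
\]
In terms of $S$ and Lebesgue measure,
\begin{equation}\label{eq:F}
 F_{A,v}(x_v)=\pi(x_v)^{-\deg_A(v)/2}\int\prod_{ab\in A}S(x_a,x_b)\prod_{a\ne v}\pi(x_a)^{1-\deg_A(a)/2}\dd x_a,
\end{equation}
where $a$ runs over the vertices of $A$.
Vertices of degree two other than $v$ carry no weight in \eqref{eq:F}.
For a nonempty core, $w(A)=\int F_{A,v}\,\pi$ for any of its vertices $v$.

\begin{lemma}\label{lem:thread}
Let $0<\sigma\le\theta$, and let $(A,v)$ be a marked core with $m$ edges.
Let $B$ consist of $v$, the vertices of degree at least three, one vertex of each component that is a cycle, and at most two further vertices.
Place on each edge a complex kernel, on a fixed probability space, that is bounded by $C$ and has operator norm at most $\sigma$.
Place on each $a\in B$ a function bounded by $C^{\deg_A(a)}$.
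After integration over the variables outside $B$, the product of all these factors is bounded in absolute value by $\sigma^{(1-o(1))m}$.
The same holds if one vertex factor, or one edge with both ends in $B$, is omitted.
\end{lemma}

\begin{proof}
Every component of $A$ contains a cycle, and $\sum_a(\deg_A(a)-2)\le2r(A)$.
Hence the degrees of the vertices in $B$ sum to $O(r(A))$.
The set $B$ therefore cuts $A$ into $O(r(A))$ paths, some possibly closed.
By the Cauchy--Schwarz inequality, the product of $j$ consecutive kernels is bounded by $\sigma^j(C/\sigma)^2$, where we may assume $C\ge1$.
The whole expression is thus at most $\sigma^m(C/\sigma)^{O(r(A))}$, also when a factor is omitted.
Lemma~\ref{lem:cores}(ii) finishes the proof.
\end{proof}

We write $\sum_A^*$ for a sum over the nonempty cores that are not cycles.

\begin{proposition}\label{prop:loop}
Suppose that $\norm S\le\sigma\le\theta$, with $\sigma>0$, and put $\tau=\sum_Aw(A)$, summed over all cores.
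Then
\begin{equation}\label{eq:tau}
 \tau=1+\sum_iZ(u_i)+{\sum_A}^*w(A),\qquad
 {\sum_A}^*|w(A)|\le\sigma^{(3/2-o(1))g},\qquad
 |\tau-1|\le\sigma^{(1-o(1))g}.
\end{equation}
If $d$ is constant, then $t(H,W)=p_W^{e(H)}\tau$.
In general, with $V=V(W)$,
\begin{equation}\label{eq:jensen}
 \log\frac{t(H,W)}{p_W^{e(H)}}\ge\log\tau+V-E,
\end{equation}
where
\begin{equation}\label{eq:E}
 E=Cn\sqrt V\sum_{(A,v)}\min_{\gamma\in\mathbb R}\norm{F_{A,v}-\gamma}_2\le\sigma^{(1-o(1))g}\sqrt V
\end{equation}
and the sum is over marked cores.
\end{proposition}

\begin{proof}
A cycle of length $\ell$ has $w=\operatorname{Tr}S^\ell=\sum_i(-u_i)^\ell$.
Lemma~\ref{lem:thread} gives $\norm{F_{A,v}}_\infty\le\sigma^{(1-o(1))|A|}$.
Summing with Lemma~\ref{lem:cores} proves \eqref{eq:tau} and the inequality in \eqref{eq:E}.

Let $Y=\prod_{ab\in E(H)}(1+\Delta(x_a,x_b))$, which is nonnegative.
When $Y$ is expanded, every edge set with a vertex of degree one has mean zero by \eqref{eq:S}.
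Hence $\mathbb EY=\tau$.
Since $W=p_W(1+\Delta)\,\pi\otimes\pi$,
\[
 \frac{t(H,W)}{p_W^{e(H)}}=\mathbb E\Bigl[Y\prod_v\pi(x_v)^{\deg_H(v)-1}\Bigr].
\]
This proves the claim for constant $d$.
In general, put $\bar h=\int\pi\log\pi$ and $h=\log\pi-\bar h$.
Jensen's inequality for the probability measure with density $Y/\tau$ gives
\[
 \log\frac{t(H,W)}{p_W^{e(H)}}\ge\log\tau+(2e(H)-n)\bar h+\frac1\tau\sum_v(\deg_H(v)-1)\,\mathbb E[Yh(x_v)].
\]
On $[0,2]$ we have $x\log x-x+1\ge(x-1)^2/4$, so $\bar h\ge V/4$.
Also $2e(H)-n\ge n\ge4$.
Finally, $\int h\pi=0$, so $\mathbb E[Yh(x_v)]$ is the sum of $\int hF_{A,v}\,\pi$ over the cores marked at $v$.
In each of these integrals, any constant may be subtracted from $F_{A,v}$.
As $\norm h_2\le C\sqrt V$ and $\tau\ge1/2$, we obtain \eqref{eq:jensen}.
\end{proof}

The polynomial $G_H$ has a parallel expansion.
Let $\Phi_A(x)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}x^{r(B)}$ be the flow polynomial of $A$, and put
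\[
 w_t(A)=(-t)^{|A|}\,\Phi_A(1+1/t),\qquad \Gamma=G_H(p)/p^{e(H)} .
\]

\begin{lemma}\label{lem:flow}
For $W=W_k$ with $k\ge2$, we have $w(A)=w_{1/(k-1)}(A)$.
For every $p$,
\begin{equation}\label{eq:Gamma}
 \Gamma=1+\frac{Z(\rho)}\rho+{\sum_A}^*w_\rho(A).
\end{equation}
Moreover, $|w_t(A)|\le\rho^{(1-o(1))|A|}$ for every core $A$ and every complex $t$ with $|t-\rho|\le\rho/g$.
\end{lemma}

\begin{proof}
For $W_k$, we have $\Delta=-(kU-1)/(k-1)$ and $t(B,kU)=k^{r(B)}$.
Expanding the product gives the first claim.
A cycle has flow polynomial $x-1$, so \eqref{eq:Gamma} holds at $p=1-1/k$ for all $k\ge2$.
Both sides are rational functions of $p$, so it holds identically.
The flow polynomial is unchanged by suppressing vertices of degree two, which leaves a multigraph with at most $3r(A)$ edges.
Hence $|\Phi_A(x)|\le(2\max\{1,|x|\})^{3r(A)}$, and Lemma~\ref{lem:cores}(ii) gives the last claim.
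\end{proof}

In particular, by Lemma~\ref{lem:cores},
\begin{equation}\label{eq:Gamma2}
 \Bigl|\Gamma-1-\frac{Z(\rho)}\rho\Bigr|\le\rho^{(3/2-o(1))g},\qquad |\Gamma-1|\le\rho^{(1-o(1))g}.
\end{equation}

\section{Passing to an expander}\label{sec:expander}

\begin{lemma}\label{lem:expander}
There is $c_0\in(0,1/2]$, depending only on $p_0$, with the following property.
Every finite graph $G$ of edge density $p$ has an induced subgraph $W$, on a fraction $1-\mu$ of its vertices, such that
\[
 0\le p_W-p\le2\mu,\qquad d\ge\frac14,\qquad\norm S\le\rho^{c_0},\qquad
 \log\frac{t(H,G)}{p^{e(H)}}\ge\mu+\log\frac{t(H,W)}{p_W^{e(H)}} .
\]
\end{lemma}

\begin{proof}
Fix $\alpha<1$ with $\alpha p_0>1/2$.
Choose a nonempty vertex set $R$ maximising $|R|^{-\alpha}\iint_{R^2}G$, where $|R|=1-\mu$ is its measure, and let $W=G[R]$.
Comparison with the whole vertex set gives $|R|^{2-\alpha}p_W\ge p$.
Also $|R|^2p_W\le p$, which gives the bounds on $p_W$.
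Since $n\le e(H)$,
\[
 \frac{t(H,G)}{p^{e(H)}}\ge\Bigl(\frac{|R|p_W}p\Bigr)^{e(H)}\frac{t(H,W)}{p_W^{e(H)}}
 \ge(1-\mu)^{-(1-\alpha)e(H)}\frac{t(H,W)}{p_W^{e(H)}} .
\]
This gives the last inequality of the lemma, because $e(H)\ge\Lambda$.

By maximality, a vertex set $B$ of $W$ with relative measure $b$ satisfies $\iint_{B^2}W\le p_Wb^\alpha$.
Deleting a single vertex shows that $d\ge\alpha p_W/2>1/4$.
If $b\le1/2$, then
\[
 2\iint_{B\times B^c}W\ge p_W\bigl(1-(1-b)^\alpha\bigr)-b^2\ge b\,(\alpha p_0-1/2).
\]
So the conductance of $W$ is at least a constant.
Cheeger's inequality~\cite{Chung} states that conductance $h$ forces the second eigenvalue of the normalised adjacency matrix to be at most $1-h^2/2$.
Thus all eigenvalues of $S$ are at most $1-c$.
Writing $\mathcal E_\pm(f)=\iint W(x,y)(f(x)\pm f(y))^2$, we also get $\norm{f-\int f}_2^2\le C\mathcal E_-(f)$ for every function $f$ on the vertices.

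To bound the least eigenvalue, let $m=\int|f|$.
Then $\norm{|f|-m}_2^2\le C\mathcal E_-(|f|)\le C\mathcal E_+(f)$.
The pairs on which $f$ has the same sign, with zero counted as positive, carry $W$-mass at least $p_0-1/2$.
On these pairs, $|f(x)+f(y)|=|f(x)|+|f(y)|$.
Therefore
\[
 2m\sqrt{p_0-1/2}\le\mathcal E_+(f)^{1/2}+2\norm{|f|-m}_2 .
\]
It follows that $\norm f_2^2\le C\mathcal E_+(f)$, so all eigenvalues of $S$ are at least $-1+c$.

Finally, $1/d\le1+4(1-d)$ gives
\[
 \norm S^2\le\iint S^2=\iint\frac{W(x,y)}{d(x)d(y)}-1\le\Bigl(\int\frac1d\Bigr)^2-1\le C\rho .
\]
Hence $\norm S\le\min\{1-c,C\sqrt\rho\}\le\rho^{c_0}$ for a suitable $c_0$.
\end{proof}

We now fix $\theta=((1-p_0)/p_0)^{c_0}$.
Given a finite graph $G$ of edge density $p$, let $W$ and $\mu$ be as in Lemma~\ref{lem:expander}, and set
\[
 \nu=V(W)+\mu,\qquad D=D(W),\qquad\eta=\nu+D .
\]
The symbols $p,q,\rho$ continue to refer to $G$.
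Proposition~\ref{prop:loop} gives
\begin{equation}\label{eq:master}
 \log\frac{t(H,G)}{p^{e(H)}}\ge\log\tau+\nu-E .
\end{equation}
With $\sigma=\rho^{c_0}$, it also gives $\log\tau-E\ge-\rho^{c_0g/2}$.
Consequently,
\begin{equation}\label{eq:alternative}
 \text{either}\qquad t(H,G)\ge(1+\rho^g)\,p^{e(H)}\qquad\text{or}\qquad\nu\le\rho^{c_0g/4}.
\end{equation}
In the next two sections, we assume the second alternative and put
\[
 \sigma=(1+1/g)\rho\le\theta .
\]

\section{The contribution of the cycles}\label{sec:cycles}

\subsection{The spectrum}

Let $\psi_i$ be orthonormal eigenfunctions of $-S$ for the eigenvalues $u_i$, and define
\[
 a_i=\int\Bigl(\frac{1-d}d-\rho\Bigr)\psi_i^2 .
\]

\begin{lemma}\label{lem:spectrum}
We have $u_i\le\rho+a_i$ for every $i$, and
\begin{gather}
 \sum_iu_i^2=\rho+O(\nu),\qquad\sum_iu_i^2a_i=O(\nu),\qquad\sum_iu_i^2a_i^2=O(\nu),\label{eq:moments}\\
 \sum_iu_i^2(\rho+a_i-u_i)\ge D.\label{eq:surplus}
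\end{gather}
Moreover, $\norm S\le\rho+C\sqrt\nu/\rho\le\sigma$.
\end{lemma}

\begin{proof}
Put $b=d-p_W$ and $V=V(W)$, so that $\int b=0$ and $\int db=V$.
Since $W$ takes values in $\{0,1\}$,
\[
 M(x):=\sum_iu_i^2\psi_i(x)^2=\int S(x,y)^2\dd y=\frac1{d(x)}\int\frac{W(x,y)}{d(y)}\dd y-\frac{d(x)}{p_W}.
\]
We have $1/d=1/p_W-b/p_W^2+O(b^2)$.
Hence $\int M=1/p_W-1+O(V)$, and pointwise $M=1/p_W-1+O(|b|+\sqrt V)$.
Also $(1-d)/d-\rho=-b/p_W^2+O(b^2+\mu)$.
Integrating this function against $M$ gives the second estimate in \eqref{eq:moments}.
Integrating its square against $M$ gives the third, by Jensen's inequality.

Let $f_i=\psi_i/\sqrt d$.
As $S\sqrt d=0$, we have $\int f_id=0$, and so $(\int f_i)^2\le CV$.
By \eqref{eq:S}, $u_i=\langle f_i,Uf_i\rangle-(\int f_i)^2$, whereas $\rho+a_i=\int(1-d)f_i^2$.
Thus
\begin{equation}\label{eq:dirichlet}
 \rho+a_i\mp u_i=\frac12\iint U(x,y)\bigl(f_i(x)\mp f_i(y)\bigr)^2\pm\Bigl(\int f_i\Bigr)^2 .
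\end{equation}
This shows that $u_i\le\rho+a_i$ and $|u_i|\le\rho+a_i+CV$.
If $|u_i|>\rho$, then $|a_i|\le C\sqrt\nu/\rho$ by \eqref{eq:moments}.
The bound on $\norm S$ follows, using \eqref{eq:poly} and $\nu\le\rho^{c_0g/4}$.

By Parseval's identity,
\[
 \sum_iu_i^2\bigl(f_i(x)-f_i(y)\bigr)^2=\int\frac1{d(z)}\Bigl(\frac{W(x,z)}{d(x)}-\frac{W(y,z)}{d(y)}\Bigr)^2\dd z .
\]
The integrand is at least $1$ whenever $W(x,z)\ne W(y,z)$.
Multiplying by $U(x,y)/2$, integrating, and using \eqref{eq:dirichlet} proves \eqref{eq:surplus}.
\end{proof}

\subsection{The cycle polynomial}

Almost all of the weight in $Z^+(\rho)$ lies on cycles of length $(1+o(1))g$.
For this reason, $Z$ behaves like a monomial near $\rho$.

\begin{lemma}\label{lem:monomial}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta_H(\rho)\le-\eps$, $0\le j\le g/2$, and $0\le s\le1$, then
\[
 Z(\rho s)\ge s^j\Bigl(Z(\rho)+\frac\eps2\rho^g(1-s^{g-j})\Bigr).
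\]
\item If $\beta_H(\rho)\ge\eps$ and $\rho\le u\le\sigma$, then $Z(u)\ge\eps u^g/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:concentration}
 \sum_C\frac{|C|-g}g\exp\Bigl(\frac{|C|}g\Bigr)\rho^{|C|}=o(1)\,Z^+(\rho).
\end{equation}
Indeed, for fixed $\delta\in(0,1)$, the cycles of length at most $(1+\delta)g$ contribute $O(\delta)Z^+(\rho)$.
By Lemma~\ref{lem:cores}, the others contribute at most $\rho^{(1+\delta-o(1))g}$, which is $o(1)Z^+(\rho)$.

For (i), use the identity
\[
 Z(\rho s)=s^j\Bigl(Z(\rho)-(1-s^{g-j})Z(\rho)-\sum_C(-\rho)^{|C|}\bigl(s^{g-j}-s^{|C|-j}\bigr)\Bigr).
\]
Bernoulli's inequality gives $0\le s^{g-j}-s^{\ell-j}\le\frac{\ell-g}{g-j}(1-s^{g-j})$ for $\ell\ge g$.
By \eqref{eq:concentration}, the last sum is therefore $o(1)(1-s^{g-j})Z^+(\rho)$.
Since $-Z(\rho)\ge\eps Z^+(\rho)$ and $Z^+(\rho)\ge\rho^g$, we obtain (i).

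For (ii), put $s=u/\rho\in[1,1+1/g]$.
Then $0\le s^\ell-s^g\le\frac{\ell-g}g\exp(\ell/g)$.
So $Z(u)\ge s^gZ(\rho)-o(1)Z^+(\rho)\ge\eps u^g/2$.
\end{proof}

\begin{proposition}\label{prop:cycles}
If $\beta_H(\rho)\le-\eps$, then
\[
 \sum_iZ(u_i)\ge\frac{Z(\rho)}\rho+\frac\eps4\rho^gD-\rho^{(1-o(1))g}\nu .
\]
\end{proposition}

\begin{proof}
Let $\varphi(u)=Z(u)/u^2$ and $\kappa=\eps\rho^g/2$.
By Lemma~\ref{lem:cores}, $\sum_C\sigma^{|C|}\lesssim\rho^g$.
Hence $|\varphi|,|\varphi'|,|\varphi''|\lesssim\rho^g$ on $[-\sigma,\sigma]$.
We have
\begin{equation}\label{eq:phi}
 \varphi(u)-\varphi(\rho)\ge\kappa(\rho-u)\qquad(-\sigma\le u\le\rho).
\end{equation}
For $u\ge0$, this follows from Lemma~\ref{lem:monomial}(i) with $j=2$.
For $u<0$, it follows from $\varphi(u)\ge0$ and $\varphi(\rho)\le-2\kappa$.
In particular, $\lambda:=-\varphi'(\rho)\ge\kappa$.

Put $K=\kappa+\max_{|u|\le\sigma}|\varphi''(u)|$ and $K'=K+2\lambda^2K/\kappa^2$, so that $\lambda,K'\lesssim\rho^g$.
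We claim that, whenever $|u|\le\sigma$ and $u\le\rho+a$,
\begin{equation}\label{eq:tangent}
 \varphi(u)-\varphi(\rho)\ge\frac\kappa2(\rho+a-u)-\lambda a-K'a^2 .
\end{equation}
Write $x=\rho-u$, $y=x+a\ge0$, and $x_0=\kappa/(4K)$.
Suppose first that $x\le x_0$.
Then $x^2\le2x_0y+a^2$: for $x\le0$ we have $|x|\le a$, and for $x>0$ we have $x^2=xy-xa\le x_0y+(x^2+a^2)/2$.
By Taylor's theorem, the left side of \eqref{eq:tangent} is at least
\[
 \lambda x-Kx^2\ge(\lambda-\kappa/2)y-\lambda a-Ka^2,
\]
which suffices.
If $x>x_0$, then \eqref{eq:phi} bounds the left side below by $\frac\kappa2(y-a)+\frac\kappa2x_0$.
This suffices too, since $\frac\kappa2x_0+(\lambda-\frac\kappa2)a+K'a^2\ge0$ by the choice of $K'$.

Now apply \eqref{eq:tangent} with $(u,a)=(u_i,a_i)$, multiply by $u_i^2$, and sum.
Lemma~\ref{lem:spectrum} and \eqref{eq:poly} give the result.
\end{proof}

\section{Rigidity of the remaining terms}\label{sec:rigid}

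We first show that a graph with small $\eta$ is close to a complete multipartite graph, with an error linear in $\eta$.
The argument is a deterministic version of the pivot clustering of Ailon, Charikar, and Newman~\cite{ACN}.

\begin{lemma}\label{lem:pivot}
There is an absolute constant $K$ such that the following holds.
Let $0<q<1/2$, and let $W$ be a $\{0,1\}$-valued graphon with
\[
 |1-p_W-q|+\int(1-d-q)^2+D(W)\le\zeta\le q^K .
\]
Then there is a complete $k$-partite graphon $T$, with $k\ge2$ and parts of measures $x_1,\ldots,x_k$, such that
\[
 \norm{W-T}_1+\sum_i(x_i-1/k)^2+|q-1/k|\le q^{-K}\zeta .
\]
\end{lemma}

\begin{proof}
In this proof, $a\preceq b$ means $a\le q^{-K_0}b$ for an absolute constant $K_0$, and $K$ is chosen last.
Let $N(v)=\{y:U(v,y)=1\}$ and
\[
 \omega(v)=\iint_{N(v)\times N(v)^c}U+\iint_{N(v)^2}W+(|N(v)|-q)^2 .
\]
Each of the first two terms integrates to $D(W)$, so $\int\omega\le2\zeta$.

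Suppose that $v_1,\ldots,v_{j-1}$ have been chosen, where $j-1\le2/q$ and $\omega(v_i)\preceq\zeta$.
Let $B=\bigcup_{i<j}N(v_i)$, and let $R$ be its complement.
Then
\begin{equation}\label{eq:boundary}
 \int_R|N(v)\cap B|\dd v\le\sum_{i<j}\omega(v_i).
\end{equation}
If $|R|\ge q/2$, then Markov's inequality gives $v_j\in R$ at which both $\omega(v)$ and $|N(v)\cap B|$ are at most three times their averages over $R$.
Thus $\omega(v_j)\le12\zeta/q$ and $|N(v_j)\cap B|\preceq\zeta$.
The set $V_j=N(v_j)\setminus B$ satisfies $(|V_j|-q)^2\preceq\zeta$, and in particular $|V_j|\ge q/2$.
The process therefore stops after $k\le2/q$ steps, with $|R|<q/2$.

For $v$ in the final set $R$, we have $|N(v)|\le q/2+|N(v)\cap B|$.
Hence $q^2/4\le2|N(v)\cap B|+2(|N(v)|-q)^2$.
Integrating over $R$ and using \eqref{eq:boundary} gives $|R|\preceq\zeta$.
Add $R$ to $V_1$, and let $T$ have parts $V_1,\ldots,V_k$.
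Then $\norm{W-T}_1\le2|R|+2\sum_j\omega(v_j)\preceq\zeta$ and
\[
 \sum_i(x_i-1/k)^2\le\sum_i(x_i-q)^2\preceq\zeta .
\]
Finally, $1-t(K_2,T)=1/k+\sum_i(x_i-1/k)^2$, so $|q-1/k|\preceq\zeta$ and $k\ge2$.
\end{proof}

\begin{proposition}\label{prop:rigid}
For every nonempty core $A$ and every marked core $(A,v)$, respectively,
\[
 |w(A)-w_\rho(A)|\le\rho^{(1-o(1))|A|}\eta,\qquad
 \min_\gamma\norm{F_{A,v}-\gamma}_2\le\rho^{(1-o(1))|A|}\sqrt\eta .
\]
\end{proposition}

\begin{proof}
Write $M$ for any quantity of the form $\rho^{(1-o(1))|A|}$.
Since $|A|\ge g$, it absorbs factors $(n/\rho)^C$ by \eqref{eq:poly}.
By Lemmas~\ref{lem:thread} and~\ref{lem:flow}, all the quantities in the statement are bounded by $M$.
So we may assume that $\eta\le(\rho/n)^{C_1}$, for a constant $C_1$ as large as we wish.
Lemma~\ref{lem:pivot}, with $\zeta=C\eta$, gives a complete $k$-partite graphon $T$ with part measures $1/k+y_i^*$ such that
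\[
 \norm{W-T}_1\lesssim\eta,\qquad\norm{y^*}_2^2\lesssim\eta,\qquad\Bigl|\frac1{k-1}-\rho\Bigr|\lesssim\eta .
\]
We pass from $\rho$ to $W_k$, from $W_k$ to $T$, and from $T$ to $W$.

\emph{From $\rho$ to $W_k$.}
The function $t\mapsto w_t(A)$ is holomorphic and bounded by $M$ on the disc $|t-\rho|\le\rho/g$.
By the Schwarz lemma and Lemma~\ref{lem:flow}, the value of $w(A)$ for $W_k$ differs from $w_\rho(A)$ by at most $M\eta$.

\emph{From $W_k$ to $T$.}
For a complete multipartite graphon with part measures $x_i=1/k+y_i$, the $\pi$-mass of the $i$th part and the values of $\Delta$ are
\[
 P_i=\frac{x_i(1-x_i)}{1-\sum_lx_l^2},\qquad
 \Delta_{ij}=\frac{(1-\sum_lx_l^2)\,\mathbf 1_{i\ne j}}{(1-x_i)(1-x_j)}-1 .
\]
These formulas define $w(A)$ and $F_{A,v}(i)$ as holomorphic functions of $y\in\mathbb C^k$ on the ball $\sum_iy_i=0$, $\norm y_2\le\delta$, where $\delta=(\rho/n)^3$.
On this ball, $kP_i$ and $\Delta_{ij}$ are within $O(k\delta)$ of their values at $y=0$.
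The kernel $\sqrt{kP_i}\,\Delta_{ij}\sqrt{kP_j}$ on the uniform probability space $\{1,\ldots,k\}$ therefore has norm at most $1/(k-1)+O(k\delta)\le\sigma$.
Lemma~\ref{lem:thread}, applied to the analogue of \eqref{eq:F} on this space, bounds both functions by $M$ on the ball.

At $y=0$, the value $F_{A,v}(i)$ does not depend on $i$; call it $\gamma$.
The function $w(A)$ is symmetric in the coordinates of $y$, so its differential at $0$ vanishes on the hyperplane $\sum_iy_i=0$.
Apply the Schwarz lemma on the complex line through $y^*$.
Using a superscript $T$ for the quantities of $T$, we get
\[
 |w^T(A)-w_\rho(A)|\le M\eta,\qquad\norm{F^T_{A,v}-\gamma}_\infty\le M\sqrt\eta .
\]
The kernel above at $y=y^*$ has the same nonzero eigenvalues as $S^T$, so also $\norm{S^T}\le\sigma$.

\emph{From $T$ to $W$.}
Both graphons have all degrees at least $1/4$.
Hence $\norm{\pi-\pi^T}_1+\norm{S-S^T}_1\le C\norm{W-T}_1\lesssim\eta$.
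In \eqref{eq:F}, replace the edge factors and the nontrivial vertex factors of $W$ by those of $T$, one at a time.
Each of the $O(|A|)$ resulting terms contains one difference.
If it is on an edge, include both ends of that edge in the set $B$ of Lemma~\ref{lem:thread}.
That lemma bounds the product of the other factors by $M$ after integration outside $B$.
Integrating over $B$ gives $\norm{F_{A,v}-F^T_{A,v}}_1\le M\eta$.
Both functions are bounded by $M$, so $\norm{F_{A,v}-F^T_{A,v}}_2\le M\sqrt\eta$.
Finally, $w(A)=\int F_{A,v}\,\pi$ gives $|w(A)-w^T(A)|\le M\eta$.
\end{proof}

\section{Proofs of the inequalities}\label{sec:proofs}

We prove the lower bounds in the following quantitative form.

\begin{proposition}\label{prop:main}
Let $G$ be a graphon of edge density $p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta_H(\rho)\le-\eps$, then $G_H(p)>0$ and $t(H,G)\ge G_H(p)\bigl(1+\rho^{2g}\xi(G)\bigr)$.
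\item If $\beta_H\ge\eps$ on $(0,\rho]$, then $t(H,G)\ge p^{e(H)}\bigl(1+(c\norm{G-p}_\square)^g\bigr)$.
\item If $\beta_H(\rho)\le-\eps$, then $t(H,G)\ge p^{e(H)}\bigl(1+J(1/\rho)Z(\rho)-\rho^{4g/3}\bigr)$, where $J(y)=\lfloor y\rfloor+(y-\lfloor y\rfloor)^{g/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides of each inequality are continuous in cut distance.
The hypotheses persist at nearby densities if $p_0$ and $\eps$ are slightly decreased.
We may therefore assume that $G$ is a finite graph, and use the notation of Section~\ref{sec:expander}.

In (i), \eqref{eq:Gamma2} gives $1/2\le\Gamma\le1$.
Also $\xi(G)\le2$ and $\norm{G-p}_\square\le q\le\rho$.
Hence the first alternative in \eqref{eq:alternative} implies all three statements.
We assume the second, so that $\norm S\le\sigma$ and $1/2\le\tau\le2$.

(i) Subtract \eqref{eq:Gamma} from \eqref{eq:tau}.
Propositions~\ref{prop:cycles} and~\ref{prop:rigid}, summed with Lemma~\ref{lem:cores}, give
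\[
 \tau\ge\Gamma+\frac\eps4\rho^gD-\rho^{(1-o(1))g}\nu-\rho^{(3/2-o(1))g}\eta .
\]
In the same way, \eqref{eq:E} and Proposition~\ref{prop:rigid} give
\[
 E\le\rho^{(1-o(1))g}\sqrt{\nu\eta}\le\frac\nu4+\rho^{(2-o(1))g}\eta .
\]
Substituting in \eqref{eq:master}, we obtain
\[
 \log\frac{t(H,G)}{G_H(p)}\ge\frac\eps8\rho^gD+\frac\nu2-\rho^{(3/2-o(1))g}\eta\ge\frac\eps{16}\rho^g\eta .
\]
Deleting a fraction $\mu$ of the vertices changes $\xi$ by $O(\mu)$, so $\xi(G)\le C\eta$.
This proves (i).

(ii) Let $s=\norm S$, which is positive because $W$ is a finite graph with an edge.
We have $Z(u)\ge\eps|u|^g/2$ for all $|u|\le\sigma$.
Indeed, this is clear for $u\le0$, follows from the hypothesis for $0<u\le\rho$, and is Lemma~\ref{lem:monomial}(ii) for $u>\rho$.
Apply Proposition~\ref{prop:loop} with $s$ in place of $\sigma$.
It gives $\tau\ge1+\eps s^g/4$ and $E\le\nu/2+s^{(2-o(1))g}$.
By \eqref{eq:master},
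\[
 \log\frac{t(H,G)}{p^{e(H)}}\ge\frac\nu2+\frac\eps{16}s^g .
\]
Since $W(x,y)=p_W\bigl(\pi(x)\pi(y)+\sqrt{\pi(x)}S(x,y)\sqrt{\pi(y)}\bigr)$, we have $\norm{G-p}_\square\le C(s+\sqrt\nu)$.
This proves (ii).

(iii) Negative $u_i$ have $Z(u_i)\ge0$.
For positive $u_i$, put $s_i=\min\{u_i/\rho,1\}$.
By Lemma~\ref{lem:spectrum}, at most $C/\rho^2$ eigenvalues exceed $\rho$, each by at most $C\sqrt\nu/\rho$.
Also $|Z'|\lesssim\rho^g$ on $[0,\sigma]$.
Lemma~\ref{lem:monomial}(i) with $j=g/2$ now gives
\[
 \sum_iZ(u_i)\ge Z(\rho)\sum_{u_i>0}s_i^{g/2}-\rho^{(1-o(1))g}\sqrt\nu .
\]
The numbers $s_i^2$ lie in $[0,1]$ and have sum at most $1/\rho+C\nu/\rho^2$.
By convexity, $\sum s_i^{g/2}\le J(\sum s_i^2)$.
The function $J$ is increasing and $g$-Lipschitz, and $Z(\rho)<0$.
Hence \eqref{eq:tau} yields
\[
 \tau\ge1+J(1/\rho)Z(\rho)-\rho^{(1-o(1))g}\sqrt\nu-\rho^{(3/2-o(1))g}.
\]
In \eqref{eq:master}, the terms containing $\sqrt\nu$, including $E$, total at most $\nu+\rho^{(2-o(1))g}$.
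This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:goodman}--\ref{thm:stair}]
Proposition~\ref{prop:main} gives the inequality in Theorem~\ref{thm:goodman}(i), all of Theorem~\ref{thm:random}(i), and the lower bound in Theorem~\ref{thm:stair}, because $1/\rho=k-1+z$.
The equality case of Theorem~\ref{thm:goodman}(i) is proved in Section~\ref{sec:equality}.

If $\beta_H(\rho)\ge\eps$, then $Z(\rho)\ge\eps\rho^g$, so $\Gamma>1$ by \eqref{eq:Gamma2}.
This is Theorem~\ref{thm:goodman}(ii).

For Theorem~\ref{thm:random}(ii), let $f\colon[0,1]\to\{-1,1\}$ have mean zero, and put $W(x,y)=p(1-tf(x)f(y))$.
This is a graphon since $t\le\rho$.
It has constant degree $p$, and the only nonzero eigenvalue of $-S$ is $t$.
By Proposition~\ref{prop:loop},
\[
 t(H,W)/p^{e(H)}\le1+Z(t)+t^{(3/2-o(1))g}<1 .
\]

For the upper bound in Theorem~\ref{thm:stair}, take $k-1$ parts of measure $q$ and one part of measure $(1+z)q$.
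Let $W$ equal $1$ between distinct parts, $0$ inside the first $k-1$ parts, and $z/(1+z)$ inside the last.
Then $W$ has constant degree $p$, and the nonzero eigenvalues of $-S$ are $k-1$ copies of $\rho$.
Proposition~\ref{prop:loop} gives the bound.
\end{proof}

\section{Equality, stability, and consequences}\label{sec:equality}

\subsection{Equality and quantitative stability}

Suppose that $\beta_H(\rho)\le-\eps$, and let $W$ be a graphon of edge density $p$.
Apply Lemma~\ref{lem:pivot} to finite graphs converging to $W$.
If $\xi(W)$ is small enough in terms of $q$, then we obtain an integer $k\ge2$ with
\begin{equation}\label{eq:close}
 |q-1/k|\le C_q\,\xi(W),\qquad\delta_\square(W,W_k)\le C_q\sqrt{\xi(W)},
\end{equation}
where $C_q$ depends only on $q$.
If $t(H,W)=G_H(p)$, then $\xi(W)=0$ by Proposition~\ref{prop:main}(i), so $W$ is equivalent to $W_k$.
The converse holds by the definition of $G_H$.
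This completes the proof of Theorem~\ref{thm:goodman}.

\begin{corollary}[Quantitative stability]\label{cor:stability}
In the setting of Theorem~\ref{thm:goodman}(i), let $p=1-1/k$.
There is a constant $C_{H,k}$ such that every graphon $W$ of edge density $p$ satisfies
\[
 \delta_\square(W,W_k)\le C_{H,k}\sqrt{t(H,W)-t(H,W_k)} .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:main}(i), the difference under the root is at least a positive multiple of $\xi(W)$.
If $\xi(W)$ is small, then the integer in \eqref{eq:close} is the given $k$, and the claim follows.
Otherwise, use $\delta_\square\le1$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
Let $0<t\le(1-p_0)/p_0$.
By Lemma~\ref{lem:cores}(i), the cycles whose length differs from $g$ in parity have total weight at most
\[
 n^{16}t^g\sum_{j\ge\Lambda'\log n}\bigl(n^{16/g}t\bigr)^j\le t^g/3,
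\]
once $\Lambda'$ is large.
Hence $(-1)^g\beta_H(t)\ge1/2$, and Theorems~\ref{thm:goodman}(i) and~\ref{thm:random}(i) apply with $\eps=1/2$.
For the subdivision of $F$, all cycle lengths are multiples of $L$, and $n\le L|V(F)|^2$.
So $L\ge\Lambda'\log n$ when $\Lambda''$ is large, and the hypotheses hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
For each $k\ge3$ such that exactly one of $k,k+1$ lies in $I$, choose a rational number strictly between $1/k$ and $1/(k-1)$.
Call these numbers $t_1,\ldots,t_j$, and put $t_0=1$.
Choose a positive integer $N$ such that $N\prod_{i=0}^j(t_i+t)=\sum_lN_lt^l$ has integer coefficients; they are all positive.
Let $H$ consist of $N_l$ cycles of length $g+l$ for each $l$, all sharing one vertex and otherwise disjoint.
Then $H$ is $3$-chromatic, and
\[
 \beta_H(t)=(-1)^g\prod_{i=0}^j\frac{t_i-t}{t_i+t}.
\]
Take $g$ odd if $I$ is cofinite and even if $I$ is finite.
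For $k\ge3$, the value $\beta_H(1/(k-1))$ is then negative exactly when $k\in I$.
Its absolute value is at least some $\eps>0$ independent of $k$ and $g$.
Since $n$ is linear in $g$, Theorem~\ref{thm:goodman} applies with $p_0=2/3$ for large $g$.
\end{proof}

\section{Concluding remarks and further questions}\label{sec:conclusion}

For graphs of logarithmic girth, one explicit polynomial decides whether the Tur\'an graphon or the constant graphon is optimal, outside the window where its normalised value is small.
By Lemma~\ref{lem:cores}(ii), these graphs have no subgraph of minimum degree three, so they are $3$-colourable.
For the nonbipartite ones, the Goodman-type bound is posed in~\cite{IKY} on the range $p\ge1/2$.
Our results cover this range except for an arbitrarily short initial interval.

The most natural extension would replace the condition $g\ge\Lambda\log n$ by a local one.
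For graphs of maximum degree $\Delta_0$ and large girth, a cluster expansion for $\log t(H,W)$ might give a similar criterion when $1-p$ is a small multiple of $1/\Delta_0$.
This would include graphs of arbitrarily large chromatic number.

A second question concerns graphs whose bias is positive at $\rho$ and negative at some smaller point.
At a Tur\'an density, Theorems~\ref{thm:goodman}(ii) and~\ref{thm:random}(ii) show that neither standard construction is then optimal.
Proposition~\ref{prop:loop} suggests that the minimisers have as many eigenvalues as possible near the point where $Z_H$ is most negative.
We do not know their structure.

Finally, the exact minimum between Tur\'an densities is left open here.
For odd cycles, the expected minimisers come from the construction of~\cite{BDLP}, and they agree to leading order with Theorem~\ref{thm:stair}.
For general $H$, cores other than cycles can outweigh the term of order $(z\rho)^g$ that this construction gains, so the exact answer may depend on more than $Z_H$.

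\end{document}
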